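\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ini}{in}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Edge Ideals and Their Largest Graded Betti Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph on $n$ vertices, and let $I(G)$ be its edge ideal. The Hilbert series of $S/I(G)$ is a unique convex combination of the Hilbert series of the $n$ Tur\'an graphs. We prove that the same combination of their Betti tables bounds the Betti table of $S/I(G)$, entry by entry and over every field. This gives the largest possible value of each graded Betti number of an edge ideal in $n$ variables. We also find, for every $n$, the unique graph with the largest sum of Betti numbers. This sum grows as $1794^{n/9}$, which closes a gap left by Adamaszek. For ideals with a quadratic Gr\"obner basis we obtain the corresponding sharp bounds, with $50^{n/4}$ in place of $1794^{n/9}$.
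\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Edge ideals translate questions on free resolutions into questions on graphs (cf. \cite{HH}). Let $G$ be a simple graph on $[n]=\{1,\dots,n\}$, let $k$ be a field, and let $S=k[x_1,\dots,x_n]$. The edge ideal $I(G)\subset S$ has one generator $x_ux_v$ for each edge $\{u,v\}$ of $G$. A basic question is how large the graded Betti numbers $\beta_{i,j}(S/I(G))$ can be. For arbitrary homogeneous ideals with a given Hilbert function, the largest Betti numbers are those of the lexicographic ideal \cite{Bigatti,Hulett,Pardue}. Similar theorems are known for squarefree monomial ideals \cite{AHH}, for ideals containing the squares of the variables \cite{MPS}, and, by a recent preprint, for ideals containing a regular sequence in characteristic zero \cite{LPP}. The extremal ideals in these theorems usually have generators of high degree, so they do not answer the question for edge ideals.

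By Hochster's formula, $\beta_{i,j}(S/I(G))$ is a sum of topological Betti numbers of independence complexes, one for each induced subgraph on $j$ vertices. A single summand is well understood. Kozlov \cite{Kozlov} described the convex hulls of the face vectors and of the Betti vectors of flag complexes on $n$ vertices, and further extremal results appear in \cite{Adam,BB,CN}. These results concern the case $j=n$. At the other end of a row of the Betti table, $\beta_{r,2r}$ counts induced matchings \cite{Katzman}, and its maximum is an inducibility problem of the kind studied in \cite{BS,ST}. For the whole table, Adamaszek \cite{Adam} bounded each summand separately and obtained
\[\sum_{i,j}\beta_{i,j}(S/I(G))\le (1+4^{1/5})^n\approx 2.320^n.\]
Disjoint copies of the complete graph $K_9$ give $1794^{n/9}\approx 2.299^n$. To our knowledge, the correct base of the exponential has remained unknown, as has the maximum of $\beta_{i,j}$ for general $i$ and $j$. We shall determine both. The answer is expressed in the following terms.

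\begin{definition}\label{def.turan} Let $G$ be a graph on $[n]$.
\begin{enumerate}
\item The \emph{independence polynomial} of $G$ is $f_G(x)=\sum_A x^{|A|}$, where $A$ runs over the independent sets of $G$. Its degree is denoted by $\alpha(G)$.
\item For $1\le \ell\le n$, the \emph{Tur\'an graph} $T_{n,\ell}$ is the disjoint union of $\ell$ complete graphs that have $n$ vertices in total and whose sizes differ by at most one. (Many authors give this name to its complement.)
\item The \emph{Tur\'an coordinates} of $G$ are the rational numbers $\theta_1(G),\dots,\theta_n(G)$ defined by
\[f_G=\sum_{\ell=1}^n\theta_\ell(G)\,f_{T_{n,\ell}}.\]
\end{enumerate}
\end{definition}

The coordinates exist and are unique, because $f_{T_{n,\ell}}$ has degree $\ell$ and all the polynomials involved begin with $1+nx$. They add up to $1$, and $\theta_\ell(G)=0$ for $\ell>\alpha(G)$. A theorem of Bollob\'as \cite{Bollobas} says that they are nonnegative. Since $S/I(G)$ has Hilbert series $f_G(t/(1-t))$, they can be read off from the Hilbert series. The purpose of this paper is to prove that, for all $i$ and $j$,
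\begin{equation}\label{eq.main}
\beta_{i,j}(S/I(G))\le\sum_{\ell=1}^n\theta_\ell(G)\,\beta_{i,j}(S/I(T_{n,\ell})).
\end{equation}

One step of our method has a parallel in the work of Bouchat, H\`a, and O'Keefe on path ideals of rooted trees \cite{BHO}. They observed that a leaf forces a mapping cone to be minimal, and they resolved the remaining pieces as tensor products over disjoint sets of variables. An arbitrary graph need not have a leaf, and then a mapping cone gives only an inequality. However, cancellation also disappears along an edge whose ends have the same closed neighborhood, and such an edge can be created by Zykov's symmetrization \cite{Zykov}. An edge can be symmetrized in two ways. The two resulting minimal cones are built from the same four modules as the two cones for the original edge, and this lets us compare their Betti numbers. The outline of the extremal argument, symmetrization followed by the balancing of two parts, is that of Bollob\'as; Kozlov \cite{Kozlov} used a reduction to Tur\'an graphs in the topological setting.

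The paper is arranged as follows. In Section~\ref{sec.cone}, we fix notation, describe the mapping cone attached to a quadratic monomial (Theorem~\ref{thm.cone}), and show that symmetrization does not decrease any graded Betti number on average (Theorem~\ref{thm.sym}). Section~\ref{sec.bound} contains our main result, Theorem~\ref{thm.main}, which establishes \eqref{eq.main}. It yields the maximum of every graded Betti number (Corollary~\ref{cor.max}). In Section~\ref{sec.strands}, we examine the rows of the Betti table (Corollary~\ref{cor.last} and Theorem~\ref{thm.rows}), and we identify the unique graph on $n$ vertices with the largest sum of Betti numbers (Theorem~\ref{thm.total}). In Section~\ref{sec.groebner}, we carry the bounds over to all ideals with a quadratic Gr\"obner basis (Theorem~\ref{thm.groebner} and Corollary~\ref{cor.groebner}).

\section{Mapping Cones and Symmetrization}\label{sec.cone}

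The field $k$ is arbitrary throughout. Graphs are finite and simple, and they may have isolated vertices. We refer to \cite{HH} for Hochster's formula, polarization, and the other standard facts on monomial ideals that we use.

\vspace{0.2cm}
\noindent{\bf Twins and Examples.} We write $N[u]$ for the set consisting of a vertex $u$ and its neighbors, $G\setminus W$ for the graph obtained by deleting a set $W$ of vertices, and $\sqcup$ for disjoint union.

\begin{definition} Let $G$ be a graph.
\begin{enumerate}
\item Two distinct vertices $u$ and $v$ are \emph{twins} if $N[u]=N[v]$. The \emph{class} of $u$ consists of $u$ and its twins.
\item Let $\{u,v\}$ be an edge. The \emph{symmetrization} $\sigma_u(G)$ along this edge is obtained by deleting all edges at $v$ and then joining $v$ to each vertex of $N[u]\setminus\{v\}$, where $N[u]$ is taken in $G$. The graph $\sigma_v(G)$ is defined by exchanging the roles of $u$ and $v$.
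\end{enumerate}
\end{definition}

Thus $u$ and $v$ are twins in both $\sigma_u(G)$ and $\sigma_v(G)$.

\begin{example}
Let $G$ be the path with edges $\{u,v\}$ and $\{u,w\}$. Symmetrizing along $\{u,v\}$ gives $\sigma_u(G)=K_3$ and $\sigma_v(G)=K_2\sqcup K_1$. The pair $(\beta_{1,2},\beta_{2,3})$ equals $(3,2)$ for $K_3$ and $(1,0)$ for $K_2\sqcup K_1$. For $G$ it equals their average $(2,1)$.
\end{example}

\noindent{\bf Notation.} We shall treat two ideals of a graph $G$ on $[n]$ at the same time:
\[I_0(G)=I(G)\qquad\text{and}\qquad I_1(G)=I(G)+(x_1^2,\dots,x_n^2).\]
The letter $\eps$ always stands for $0$ or $1$. The Hilbert series of $S/I_1(G)$ is $f_G(t)$.

\vspace{0.2cm}
\noindent{\bf Betti Polynomials.} For a finitely generated graded module $M$ over a polynomial ring, we put $\beta_{i,j}(M)=\dim_k\Tor_i(M,k)_j$ and
\[B_M=\sum_{i,j}\beta_{i,j}(M)\,y^{j-i}z^j.\]
The coefficient of $y^r$ records the $r$th row of the Betti table. We abbreviate $B_{S/I}$ to $B(I)$, and $B(I_\eps(G))$ to $B_\eps(G)$. For polynomials $P$ and $Q$, we write $P\preceq Q$ if $Q-P$ has nonnegative coefficients. Finally, for $m\ge0$ let
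\begin{equation}\label{eq.p}
p_m=\sum_{w\ge2}(w-1)\binom{m}{w}z^w=1+(1+z)^{m-1}\big((m-1)z-1\big).
\end{equation}
Note that $p_0=p_1=0$.

\begin{lemma}\label{lem.cliques}
We have $B_\eps(G\sqcup G')=B_\eps(G)B_\eps(G')$ and $f_{G\sqcup G'}=f_Gf_{G'}$. Moreover, $B_\eps(K_m)=1+yp_{m+\eps}$ and $f_{K_m}=1+mx$.
\end{lemma}

\begin{proof}
The statements on independence polynomials are clear. The ideals of $G$ and $G'$ involve disjoint sets of variables, so the tensor product of the two minimal resolutions is the minimal resolution for $G\sqcup G'$. The independence complex of $K_w$ consists of $w$ points, so Hochster's formula gives $B_0(K_m)$. The ideal $I_1(K_m)$ is the square of the homogeneous maximal ideal in $m$ variables. Its quotient has the well-known Betti numbers $\beta_{i,i+1}=i\binom{m+1}{i+1}$ for $i\ge1$, and no others apart from $\beta_{0,0}=1$.
\end{proof}

In particular, if $n=\ell m+e$ with $0\le e<\ell$, then
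\begin{equation}\label{eq.turan}
B_\eps(T_{n,\ell})=(1+yp_{m+1+\eps})^{e}\,(1+yp_{m+\eps})^{\ell-e}.
\end{equation}

\vspace{0.2cm}
\noindent{\bf Mapping Cone Decomposition Along an Edge.} Let $I\subset S$ be any proper monomial ideal that contains $x_ux_v$, where $u\ne v$. Let $S'=k[x_w \mid w\ne u,v]$, and set
\[J=I\cap S',\qquad L_u=(I:x_u)\cap S',\qquad L_v=(I:x_v)\cap S'.\]
Write $R=S/I=\bigoplus_{p,q}R_{p,q}$, where $R_{p,q}$ is the $S'$-module spanned by the monomials of degree $p$ in $x_u$ and degree $q$ in $x_v$. It is graded by total degree. We have $R_{p,q}=0$ when $p$ and $q$ are both positive, and also when one of them is negative.

The Koszul complex of $R$ on $x_u,x_v$ is the direct sum, over $p,q\ge0$, of the complexes
\begin{equation}\label{eq.koszul}
C_{p,q}:\quad R_{p-1,q-1}(-2)\longrightarrow R_{p-1,q}(-1)\oplus R_{p,q-1}(-1)\longrightarrow R_{p,q},
\end{equation}
placed in homological degrees $2,1,0$. Let $\mathbf K$ be the Koszul resolution of $k$ over $S'$. Then $\Tor^S(R,k)$ is the direct sum of the homologies of the complexes $C_{p,q}\otimes_{S'}\mathbf K$. Accordingly,
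\[B(I)=\sum_{p,q\ge0}B^{p,q}(I),\]
where $B^{p,q}(I)$ is the contribution of $C_{p,q}$.

\begin{theorem}\label{thm.cone}
With the notation above,
\[B^{1,1}(I)\preceq yz^2\,B_{S'/L_v}+z^2\,B_{L_u/J},\]
where the Betti polynomials on the right are taken over $S'$. If $L_u\subseteq L_v$, then equality holds.
\end{theorem}

\begin{proof}
We have $R_{0,0}=S'/J$, $R_{1,0}\cong(S'/L_u)(-1)$, $R_{0,1}\cong(S'/L_v)(-1)$, and $R_{1,1}=0$. Hence, up to signs and a twist by $-2$, the complex $C_{1,1}$ is
\[S'/J\longrightarrow S'/L_v\oplus S'/L_u,\]
in homological degrees $2$ and $1$, with the natural surjections as components. It has the subcomplex
\[L_u/J\stackrel{\varphi}{\longrightarrow}S'/L_v,\]
where $\varphi$ is induced by the inclusion $L_u\subseteq S'$. The quotient complex is an isomorphism $S'/L_u\to S'/L_u$, so it is exact. Since $\mathbf K$ is a bounded complex of free modules, we may therefore replace $C_{1,1}$ by the mapping cone of $\varphi$. Let $H_{i,j}$ be the degree $j$ part of $H_i(C_{1,1}\otimes\mathbf K)$. We obtain exact sequences
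\[\Tor^{S'}_{i-1}(S'/L_v,k)_{j-2}\longrightarrow H_{i,j}\longrightarrow\Tor^{S'}_{i-2}(L_u/J,k)_{j-2},\]
in which the kernel on the left and the cokernel on the right are images of maps induced by $\varphi$. This gives the inequality. If $L_u\subseteq L_v$, then $\varphi$ factors through $L_v/L_v=0$. In this case no cancellation occurs, and equality holds.
\end{proof}

\begin{remark}
Suppose that $I=I(G)$ and that $u$ is a leaf with neighbor $v$. Then $L_u=J$, the complex $C_{1,0}$ is exact, and Theorem~\ref{thm.cone} gives
\[B_0(G)=B_0(G\setminus\{u\})+yz^2B_{S'/L_v}.\]
This is the formula of \cite[Theorem 2.7]{BHO} for paths of length one. More generally, $L_u\subseteq L_v$ whenever $N[u]\subseteq N[v]$, a condition that is also known to split independence complexes up to homotopy \cite{AdamSplit}. We shall need the case of twins.
\end{remark}

Let $\tau$ be the automorphism of $S$ that exchanges $x_u$ and $x_v$. Define $\sigma_u(I)$ to be the ideal generated by $x_ux_v$, the monomials of $I$ that are not divisible by $x_v$, and the images of these monomials under $\tau$. Define $\sigma_v(I)$ symmetrically. For an edge $\{u,v\}$ of $G$ we then have $\sigma_u(I_\eps(G))=I_\eps(\sigma_u(G))$.

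\begin{theorem}\label{thm.sym}
Let $I$ be a proper monomial ideal containing $x_ux_v$, where $u\ne v$. Then
\[2B(I)\preceq B(\sigma_u(I))+B(\sigma_v(I)).\]
In particular, for every edge $\{u,v\}$ of a graph $G$,
\[2B_\eps(G)\preceq B_\eps(\sigma_u(G))+B_\eps(\sigma_v(G)).\]
Moreover, $2f_G=f_{\sigma_u(G)}+f_{\sigma_v(G)}$.
\end{theorem}

\begin{proof}
The ideal $\sigma_u(I)$ is invariant under $\tau$, and a monomial not divisible by $x_v$ lies in $\sigma_u(I)$ if and only if it lies in $I$. Thus $I$ and $\sigma_u(I)$ give the same modules $R_{p,0}$, with the same multiplication by $x_u$. We compare the complexes \eqref{eq.koszul} for the three ideals.

\noindent{\bf Case 1:} $p\ne q$. If $p>q$, then every nonzero term of $C_{p,q}$ has second index $0$, and every nonzero map in it is multiplication by $\pm x_u$. Together with the invariance under $\tau$, this gives
\[B^{p,q}(I)=B^{p,q}(\sigma_u(I))=B^{q,p}(\sigma_u(I)).\]
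In the same way, $B^{q,p}(I)=B^{q,p}(\sigma_v(I))=B^{p,q}(\sigma_v(I))$. Hence the pairs $(p,q)$ and $(q,p)$ together contribute equally to the two sides of the asserted inequality.

\noindent{\bf Case 2:} $p=q\ne1$. For all three ideals, $C_{0,0}=S'/J$ and $C_{p,p}=0$ for $p\ge2$. The contributions are again equal.

\noindent{\bf Case 3:} $p=q=1$. For the ideal $\sigma_u(I)$, both colon ideals in Theorem~\ref{thm.cone} are equal to $L_u$. For $\sigma_v(I)$, both are equal to $L_v$. The two mapping cones therefore have no cancellation, and
\begin{align*}
B^{1,1}(\sigma_u(I))&=yz^2B_{S'/L_u}+z^2B_{L_u/J},\\
B^{1,1}(\sigma_v(I))&=yz^2B_{S'/L_v}+z^2B_{L_v/J}.
\end{align*}
Applying Theorem~\ref{thm.cone} to $I$, once for each ordering of $u$ and $v$, we get
\begin{align*}
B^{1,1}(I)&\preceq yz^2B_{S'/L_v}+z^2B_{L_u/J},\\
B^{1,1}(I)&\preceq yz^2B_{S'/L_u}+z^2B_{L_v/J}.
\end{align*}
The right-hand sides of the two displays have the same sum. This proves the inequality.

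For the last assertion, an independent set contains at most one of $u$ and $v$. Hence $f_G=f_{G\setminus\{u,v\}}+xf_{G\setminus N[u]}+xf_{G\setminus N[v]}$, while $f_{\sigma_u(G)}=f_{G\setminus\{u,v\}}+2xf_{G\setminus N[u]}$, and similarly for $v$.
\end{proof}

\section{Upper Bounds for Graded Betti Numbers}\label{sec.bound}

In this section, we prove \eqref{eq.main}. Theorem~\ref{thm.sym} will reduce the problem to disjoint unions of complete graphs. To pass from these to Tur\'an graphs, we need a second averaging inequality.

\begin{lemma}\label{lem.balance}
Let $1\le a\le b$ be integers. Set $N=a+b$, $a'=\lfloor N/2\rfloor$, $b'=\lceil N/2\rceil$, and $\gamma=ab/(a'b')\in(0,1]$. Then
\begin{align*}
f_{K_a\sqcup K_b}&=\gamma\, f_{K_{a'}\sqcup K_{b'}}+(1-\gamma)\,f_{K_N},\\
B_\eps(K_a\sqcup K_b)&\preceq\gamma\, B_\eps(K_{a'}\sqcup K_{b'})+(1-\gamma)\,B_\eps(K_N).
\end{align*}
\end{lemma}

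\begin{proof}
The first formula holds because $f_{K_a\sqcup K_b}=1+Nx+abx^2$. For the second, let $M=N+2\eps$. For integers $0\le c\le M/2$, put
\[\pi_c=c(M-c)\qquad\text{and}\qquad P_c=(1+yp_c)(1+yp_{M-c}).\]
The numbers $\pi_c$ increase strictly with $c$. We claim that every coefficient of $P_c$ is a convex function of $\pi_c$, in the sense that the slopes between consecutive points weakly increase.

Expanding the product gives
\[P_c=1-y^2+y^2(p_c-1)(p_{M-c}-1)+(y+y^2)(p_c+p_{M-c}).\]
By \eqref{eq.p},
\[(p_c-1)(p_{M-c}-1)=(1+z)^{M-2}\big((\pi_c-M+1)z^2-(M-2)z+1\big),\]
which is an affine function of $\pi_c$. It therefore suffices to prove the claim for the numbers $g_c=\binom{c}{w}+\binom{M-c}{w}$, where $w\ge2$ is fixed. If $c+1\le M/2$, then
\[\frac{g_{c+1}-g_c}{\pi_{c+1}-\pi_c}=\frac{\binom{c}{w-1}-\binom{M-c-1}{w-1}}{M-2c-1}=-\frac{1}{M-2c-1}\sum_{m=c}^{M-2-c}\binom{m}{w-2}.\]
This slope is the negative of the mean of $h(m)=\binom{m}{w-2}$ over an interval of integers that is symmetric about $(M-2)/2$. Increasing $c$ by one removes the two endpoints of the interval. Since $h$ is convex on the nonnegative integers, $h(m)+h(M-2-m)$ is largest at the endpoints. Removing them cannot increase the mean, and the claim follows.

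For $0\le c\le N/2$ we have $\pi_{c+\eps}=c(N-c)+\eps(N+1)$. Thus $\pi_{a+\eps}=\gamma\pi_{a'+\eps}+(1-\gamma)\pi_\eps$, and the claim gives
\[P_{a+\eps}\preceq\gamma P_{a'+\eps}+(1-\gamma)P_\eps.\]
By Lemma~\ref{lem.cliques}, this is the desired inequality.
\end{proof}

\begin{lemma}\label{lem.maximum}
Let $\Phi$ be a real-valued isomorphism invariant of graphs on $n$ vertices with the following two properties.
\begin{enumerate}
\item For every edge $\{u,v\}$ of $G$, we have $2\Phi(G)\le\Phi(\sigma_u(G))+\Phi(\sigma_v(G))$.
\item In the notation of Lemma~\ref{lem.balance}, for every graph $F$ on $n-N$ vertices,
\[\Phi(F\sqcup K_a\sqcup K_b)\le\gamma\,\Phi(F\sqcup K_{a'}\sqcup K_{b'})+(1-\gamma)\,\Phi(F\sqcup K_N).\]
\end{enumerate}
Then $\Phi$ attains its maximum at a Tur\'an graph.
\end{lemma}

\begin{proof}
Among the graphs that maximize $\Phi$, choose $G$ with the largest number of pairs of twins. Suppose that some edge $\{u,v\}$ joins two vertices that are not twins. Let $U$ and $V$ be the classes of $u$ and $v$, where we may assume that $|U|\ge|V|$. By (1), the graph $\sigma_u(G)$ also maximizes $\Phi$.

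For $w\ne v$, the closed neighborhood of $w$ in $\sigma_u(G)$ agrees with $N[w]$ outside $v$, and it contains $v$ exactly when $u\in N[w]$. Hence twins of $G$ different from $v$ remain twins in $\sigma_u(G)$. In addition, $v$ becomes a twin of every vertex of $U$. We lose at most $|V|-1$ pairs of twins and gain at least $|U|$, contrary to the choice of $G$. So every edge of $G$ joins twins, and $G$ is a disjoint union of complete graphs.

Now choose, among the disjoint unions of complete graphs that maximize $\Phi$, one for which the sum of the squares of the sizes is smallest. Suppose that it has components $K_a$ and $K_b$ with $b\ge a+2$. Since $\gamma>0$, property (2) shows that replacing them by $K_{a'}$ and $K_{b'}$ gives another maximizer. Its sum of squares is smaller, which is a contradiction. Therefore the chosen graph is a Tur\'an graph.
\end{proof}

We can now prove the main theorem.

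\begin{theorem}\label{thm.main}
Let $G$ be a graph on $n$ vertices, and let $\eps\in\{0,1\}$. Then $\theta_\ell(G)\ge0$ for all $\ell$, and
\[B_\eps(G)\preceq\sum_{\ell=1}^{\alpha(G)}\theta_\ell(G)\,B_\eps(T_{n,\ell}).\]
\end{theorem}

\begin{proof}
Each $\theta_\ell(G)$ is a linear function of $f_G$. By Theorem~\ref{thm.sym} and Lemmas~\ref{lem.cliques} and~\ref{lem.balance}, every linear function of $f_G$ satisfies both conditions of Lemma~\ref{lem.maximum} with equality. The function $-\theta_\ell$ takes only the values $0$ and $-1$ on Tur\'an graphs. Hence $\theta_\ell(G)\ge0$, which recovers the theorem of Bollob\'as.

Fix $i$ and $j$. The function $G\mapsto\beta_{i,j}(S/I_\eps(G))$ satisfies condition (1) by Theorem~\ref{thm.sym}. It satisfies condition (2) because the inequality of Lemma~\ref{lem.balance} may be multiplied by $B_\eps(F)$, whose coefficients are nonnegative. It follows that Lemma~\ref{lem.maximum} applies to
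\[\Phi(G)=\beta_{i,j}(S/I_\eps(G))-\sum_{\ell=1}^n\theta_\ell(G)\,\beta_{i,j}(S/I_\eps(T_{n,\ell})).\]
This function vanishes on every Tur\'an graph, so $\Phi(G)\le0$ for all $G$. Finally, recall that $\theta_\ell(G)=0$ for $\ell>\alpha(G)$.
\end{proof}

\begin{corollary}\label{cor.max}
Let $1\le d\le n$. Among the graphs on $n$ vertices with $\alpha(G)\le d$, any linear combination of the numbers $\beta_{i,j}(S/I_\eps(G))$ with nonnegative coefficients attains its maximum at $T_{n,\ell}$ for some $\ell\le d$. In particular, over all graphs on $n$ vertices,
\[\max_G\beta_{i,j}(S/I(G))=\max_{1\le\ell\le n}\beta_{i,j}(S/I(T_{n,\ell})).\]
This number is given by \eqref{eq.turan} and does not depend on $k$.
\end{corollary}

\begin{proof}
The numbers $\theta_\ell(G)$ in Theorem~\ref{thm.main} are nonnegative and add up to $1$, and $\alpha(T_{n,\ell})=\ell$.
\end{proof}

\begin{example}
Let $G$ be the pentagon, so that $f_G=1+5x+5x^2$. Then $\theta_1(G)=1/6$ and $\theta_2(G)=5/6$. The squarefree lexicographic ideal with the same Hilbert function is
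\[(x_1x_2,\,x_1x_3,\,x_1x_4,\,x_1x_5,\,x_2x_3,\,x_2x_4x_5,\,x_3x_4x_5).\]
The following table compares the two bounds.
\[\begin{array}{l|ccccccc}
 &\beta_{1,2}&\beta_{1,3}&\beta_{2,3}&\beta_{2,4}&\beta_{3,4}&\beta_{3,5}&\beta_{4,5}\\ \hline
T_{5,1}=K_5&10&0&20&0&15&0&4\\
T_{5,2}=K_3\sqcup K_2&4&0&2&3&0&2&0\\ \hline
\text{lexicographic bound}&5&2&7&4&4&2&1\\
\text{Theorem~\ref{thm.main}}&5&0&5&5/2&5/2&5/3&2/3\\
\text{pentagon}&5&0&5&0&0&1&0
\end{array}\]
\end{example}

\begin{remark}
As the example shows, the bound in Theorem~\ref{thm.main} need not be attained for a given Hilbert series. It is, however, the best bound that is a concave function of the coefficients of $f_G$. Indeed, let $U$ be concave on the simplex spanned by the polynomials $f_{T_{n,\ell}}$, and suppose that $U(f_G)\ge\beta_{i,j}(S/I(G))$ for all $G$. Then
\[U(f_G)\ge\sum_\ell\theta_\ell(G)\,U(f_{T_{n,\ell}})\ge\sum_\ell\theta_\ell(G)\,\beta_{i,j}(S/I(T_{n,\ell})).\]
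\end{remark}

\section{Strands and Total Betti Numbers}\label{sec.strands}

We now ask which Tur\'an graph gives the maximum in Corollary~\ref{cor.max}. We begin with two situations in which only one term of Theorem~\ref{thm.main} survives. Let $\Ind(G)$ denote the independence complex of $G$.

\begin{corollary}\label{cor.last}
Let $G$ be a graph on $n$ vertices, and let $1\le r\le n$. Let $\lambda_1,\dots,\lambda_r$ be the sizes of the components of $T_{n,r}$.
\begin{enumerate}
\item We have $\dim_k\widetilde H_{r-1}(\Ind(G);k)\le\theta_r(G)\,(\lambda_1-1)\cdots(\lambda_r-1)$.
\item If $S/I(G)$ has dimension $r$ and multiplicity $e$, then for all $i$,
\[\beta_{i,i+r}(S/I(G))\le\frac{e}{\lambda_1\cdots\lambda_r}\,\beta_{i,i+r}(S/I(T_{n,r})).\]
\end{enumerate}
\end{corollary}

\begin{proof}
By Hochster's formula, the left-hand side of (1) is the coefficient of $y^rz^n$ in $B_0(G)$. By \eqref{eq.turan}, this coefficient in $B_0(T_{n,\ell})$ is $\prod_a(\lambda_a-1)$ if $\ell=r$, and it is zero otherwise. In (2), we have $\alpha(G)=r$, and $e$ is the leading coefficient of $f_G$. Hence $\theta_r(G)=e/(\lambda_1\cdots\lambda_r)$. For $\ell<r$, the polynomial $B_0(T_{n,\ell})$ has degree less than $r$ in $y$. Both assertions now follow from Theorem~\ref{thm.main}.
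\end{proof}

Since $\theta_r(G)\le1$, part (1) refines the fact that $T_{n,r}$ maximizes the dimension of $\widetilde H_{r-1}$ (cf. \cite{BB,Kozlov}). For the other entries in row $r$ of the Betti table, the number of components that need to be considered is bounded independently of $n$.

\begin{theorem}\label{thm.rows}
Let $1\le r\le n$ and $i\ge1$. Among the graphs on $n$ vertices, $\beta_{i,i+r}(S/I(G))$ attains its maximum at $T_{n,\ell}$ for some $\ell$ with
\[r\le\ell\le\max\{r,\,\tfrac{3}{2}r-1\}.\]
In particular, if $r\le3$, then $T_{n,r}$ maximizes all entries of row $r$ simultaneously.
\end{theorem}

\begin{proof}
We may assume that the maximum is positive. Let $\ell$ be the least integer for which $T_{n,\ell}$ attains it. Then $\ell\ge r$ by \eqref{eq.turan}. Suppose that $\ell>r$ and $2\ell\ge3r-1$. Let $K_a$ and $K_b$, with $a\le b$, be two smallest components of $T_{n,\ell}$, and let $G$ be obtained by replacing them with $K_{a+b}$.

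Let $E_m$ be the $m$th elementary symmetric function of the polynomials $p_c$ belonging to the other $\ell-2$ components $K_c$, with $E_{-1}=0$. By Lemma~\ref{lem.cliques}, the coefficient of $y^r$ in $B_0(G)-B_0(T_{n,\ell})$ is
\[D=(p_{a+b}-p_a-p_b)E_{r-1}-p_ap_bE_{r-2}.\]
For $w\ge2$ we have
\[\binom{a+b}{w}-\binom{a}{w}-\binom{b}{w}\ge b\binom{a}{w-1}\ge a\binom{a-1}{w-1}=w\binom{a}{w}.\]
Thus $p_{a+b}-p_a-p_b\succeq2p_a$, and in particular $D\succeq0$ if $r=1$. Let $r\ge2$. A set of $r-2$ of the other components can be enlarged by one component in $\ell-r$ ways, and $p_c\succeq p_b$ for each of them. Hence $(r-1)E_{r-1}\succeq(\ell-r)p_bE_{r-2}$, and
\[D\succeq\Big(\frac{2(\ell-r)}{r-1}-1\Big)p_ap_bE_{r-2}\succeq0.\]
So $G$ also attains the maximum. As $\alpha(G)=\ell-1$, Corollary~\ref{cor.max} contradicts the choice of $\ell$.
\end{proof}

\begin{remark}
One cannot always take $\ell=r$. For fixed $\ell$ and $r$, the number $\beta_{r,2r}(S/I(T_{n,\ell}))$ is asymptotic to $\binom{\ell}{r}(n^2/2\ell^2)^r$. Since $7^{11}<6^{12}$, the graph $T_{n,7}$ has a larger $\beta_{6,12}$ than $T_{n,6}$ when $n$ is large.
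\end{remark}

We turn to the sum of all Betti numbers. Write $b_\eps(G)=\sum_{i,j}\beta_{i,j}(S/I_\eps(G))$. By \eqref{eq.p} and Lemma~\ref{lem.cliques}, we have $b_\eps(K_m)=c_{m+\eps}$, where
\[c_m=(m-2)2^{m-1}+2.\]
The values $c_1,\dots,c_{10}$ are $1$, $2$, $6$, $18$, $50$, $130$, $322$, $770$, $1794$, $4098$.

\begin{lemma}\label{lem.unimodal}
Let $m_0=9$ and $m_1=4$. As a function of $\ell$, the number $b_\eps(T_{n,\ell})$ is strictly increasing for $\ell\le n/m_\eps$ and strictly decreasing for $\ell\ge n/m_\eps$. Moreover,
\[b_0(T_{n,\ell})\le1794^{n/9}\qquad\text{and}\qquad b_1(T_{n,\ell})\le50^{n/4}.\]
\end{lemma}

\begin{proof}
Put $\mu_m=c_{m+\eps}^{1/m}$. To three decimal places, the first values are
\[\begin{array}{c|cccccccccc}
m&1&2&3&4&5&6&7&8&9&10\\ \hline
\eps=0&1&1.414&1.817&2.060&2.187&2.251&2.282&2.295&2.299&2.298\\
\eps=1&2&2.449&2.621&2.659&2.647
\end{array}\]
So $\mu_m$ increases strictly up to $m=m_\eps$, and $\mu_{m_\eps+1}<\mu_{m_\eps}$. We show that it continues to decrease. Let $\rho_m=c_{m+1+\eps}/c_{m+\eps}$. The identity
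\[c_m^2-c_{m-1}c_{m+1}=2^{m-1}(2^{m-1}-m-1)\]
shows that $\rho_{m+1}\le\rho_m$ for $m\ge2$. Since $\mu_{m+1}^{m+1}=\mu_m^m\rho_m$, the inequality $\mu_{m+1}<\mu_m$ implies $\rho_{m+1}\le\rho_m<\mu_{m+1}$, and hence $\mu_{m+2}<\mu_{m+1}$.

Let $g$ be the function on $[1,\infty)$ that takes the value $\log c_{m+\eps}$ at each integer $m$ and is linear between consecutive integers. Put $h(x)=g(x)/x$. On each interval $[m,m+1]$, the function $h$ has the form $A+C/x$, so it is monotone there. As $h(m)=\log\mu_m$, it increases strictly on $[1,m_\eps]$ and decreases strictly afterwards. By \eqref{eq.turan},
\[\log b_\eps(T_{n,\ell})=\ell\,g(n/\ell)=n\,h(n/\ell),\]
and all assertions follow.
\end{proof}

\begin{theorem}\label{thm.total}
For every $n\ge1$ there is, up to isomorphism, exactly one graph on $n$ vertices that maximizes $b_0(G)=\sum_{i,j}\beta_{i,j}(S/I(G))$. It is $T_{n,\ell}$, where $\ell\ge1$ is whichever of $\lfloor n/9\rfloor$ and $\lceil n/9\rceil$ gives the larger value. In particular,
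\[b_0(G)\le1794^{n/9}\]
for every graph $G$ on $n$ vertices, with equality for disjoint copies of $K_9$. If $n=9q+e\ge72$ with $0\le e\le8$, then the maximum equals
\[\begin{cases}
4098^{\,e}\cdot1794^{\,q-e}&\text{if } 0\le e\le6,\\
770^{\,9-e}\cdot1794^{\,q+e-8}&\text{if } e=7\text{ or }e=8.
\end{cases}\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.main},
\begin{equation}\label{eq.total}
b_0(G)\le\sum_\ell\theta_\ell(G)\,b_0(T_{n,\ell}).
\end{equation}
Lemma~\ref{lem.unimodal} now gives the bound $1794^{n/9}$. It also shows that $b_0(T_{n,\ell})$ can be largest only at $\ell=\lfloor n/9\rfloor$ or $\ell=\lceil n/9\rceil$. If these are distinct positive integers, then all components of the two graphs have at least two vertices. Since $c_m\equiv2\pmod4$ for $m\ge2$, the exact power of $2$ dividing $b_0(T_{n,\ell})$ is $2^\ell$ in both cases. The two values are thus different, and there is a unique best index $\ell^*$.

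Suppose that $G$ attains the maximum. Then \eqref{eq.total} forces $\theta_{\ell^*}(G)=1$, that is, $f_G=f_{T_{n,\ell^*}}$. Hence $\alpha(G)=\ell^*$, and $G$ has as many edges as $T_{n,\ell^*}$. Tur\'an's theorem \cite{Turan} states that $T_{n,\ell}$ is the only graph on $n$ vertices with $\alpha\le\ell$ and the least possible number of edges. Therefore $G\cong T_{n,\ell^*}$.

Finally, let $q\ge8$. The case $e=0$ is clear, so let $e\ge1$. The graph $T_{n,q}$ consists of $e$ copies of $K_{10}$ and $q-e$ copies of $K_9$. The graph $T_{n,q+1}$ consists of $9-e$ copies of $K_8$ and $q+e-8$ copies of $K_9$. Thus
\[\frac{b_0(T_{n,q})}{b_0(T_{n,q+1})}=\frac{1794^8}{770^9}\Big(\frac{4098\cdot770}{1794^2}\Big)^{e}.\]
The ratio in parentheses is $0.9804\ldots$, and the whole expression equals $1.0015\ldots$ for $e=6$. It is therefore larger than $1$ for $e\le6$ and smaller than $1$ for $e\ge7$.
\end{proof}

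\section{Extension to Quadratic Gr\"obner Bases}\label{sec.groebner}

We conclude by leaving the class of edge ideals. We say that a homogeneous ideal $I\subset S$ has a \emph{quadratic Gr\"obner basis} if, for some monomial order and possibly after a linear change of coordinates, its initial ideal $\ini(I)$ is generated in degree two. Every monomial ideal generated in degree two is of this kind. Note that the ideals $I_1(T_{n,\ell})$ are sums of squares of ideals generated by disjoint sets of variables.

\begin{theorem}\label{thm.groebner}
Let $I\subset S=k[x_1,\dots,x_n]$ have a quadratic Gr\"obner basis. Let $G$ be the graph whose edges correspond to the squarefree generators of $\ini(I)$. Then
\[B(I)\preceq\sum_{\ell=1}^n\theta_\ell(G)\,B_1(T_{n,\ell}).\]
If $\ini(I)$ is squarefree, then $B_1$ may be replaced by $B_0$, and $S/I$ has Hilbert series $f_G(t/(1-t))$. If $S/I$ is Artinian, then it has Hilbert series $f_G(t)$. In both of these cases, the bound depends only on the Hilbert series of $S/I$.
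\end{theorem}

\begin{proof}
Passing to the initial ideal preserves the Hilbert series and does not decrease any graded Betti number. We have $\ini(I)=I(G)+(x_w^2\mid w\in W)$ for some $W\subseteq[n]$. The polarization of this ideal is the edge ideal of the graph obtained from $G$ by attaching a leaf to each vertex of $W$. That graph is an induced subgraph of the one obtained for $W=[n]$. Polarization preserves graded Betti numbers, so Hochster's formula gives
\[B(I)\preceq B(\ini(I))\preceq B_1(G).\]
Now apply Theorem~\ref{thm.main}. If $\ini(I)$ is squarefree, then $\ini(I)=I_0(G)$, and we may apply Theorem~\ref{thm.main} with $\eps=0$. If $S/I$ is Artinian, then $W=[n]$ and $\ini(I)=I_1(G)$.
\end{proof}

\begin{corollary}\label{cor.groebner}
Among the ideals $I\subset S$ with a quadratic Gr\"obner basis, the largest value of $\beta_{i,j}(S/I)$ is $\max_\ell\beta_{i,j}(S/I_1(T_{n,\ell}))$. The largest sum of Betti numbers is attained by $I_1(T_{n,\ell})$ with $\ell=\lfloor n/4\rfloor$ or $\ell=\lceil n/4\rceil$. In particular,
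\[\sum_{i,j}\beta_{i,j}(S/I)\le50^{n/4},\]
and this bound is attained whenever $4$ divides $n$.
\end{corollary}

\begin{proof}
Each $I_1(T_{n,\ell})$ is a monomial ideal generated in degree two. The assertions thus follow from Theorem~\ref{thm.groebner} and Lemma~\ref{lem.unimodal}, together with $b_1(K_4)=50$.
\end{proof}

\begin{remark}
A quadratic Gr\"obner basis makes $S/I$ a Koszul algebra, but the converse fails. Our argument needs a monomial degeneration in order to symmetrize, and we do not know whether Corollary~\ref{cor.groebner} holds for all Koszul algebras of embedding dimension $n$.
\end{remark}

\end{document}
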